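# A short proof of the central limit theorem for Poisson polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bárány and Reitzner that the volume and the face numbers of the Poisson polytope in a fixed $d$-dimensional polytope are asymptotically normal. The proof improves the error term to $O((\ln\eta)^{-(d-1)/2})$, where $\eta$ is the intensity. For the face numbers this order is optimal.

## 1. Introduction and main results

Fix $d\ge2$ and a convex body $K\subset\mathbb R^d$ of volume $1$. The *Poisson polytope* $\Pi_\eta$ is the convex hull of those points of a stationary Poisson process of intensity $\eta$ that fall into $K$. We write $V(\Pi_\eta)$ for its volume and $f_\ell(\Pi_\eta)$ for the number of its $\ell$-dimensional faces.

Central limit theorems for these quantities begin with the planar work of Groeneboom [6] and of Cabo and Groeneboom [4]. Reitzner [12] treated smooth bodies in every dimension, and Pardon [11] treated all planar bodies. For smooth bodies, the second order Poincaré inequality of Last, Peccati and Schulte [9] later gave shorter proofs and better rates; see [8, 15].

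The case where $K$ is a polytope of arbitrary dimension is due to Bárány and Reitzner [2], whose error term is $(\ln\eta)^{-(d-1)/2+o(1)}$. They use economic cap coverings, trap the boundary of $\Pi_\eta$ between two floating bodies, build a dependency graph conditionally on this, and then remove the conditioning. The variance bound they need is proved in a separate paper [3].

In the plane, the $o(1)$ was removed for the vertex number by Gusakova, Reitzner and Thäle [7]. Thäle [14] recently removed it for both functionals, uniformly over all planar bodies. His proof is the closest to ours in its use of [9], but its geometric part depends on the cyclic order of directions in the plane.

We prove the following.

**Theorem 1.1.** *There is a constant $C=C(d)$ with the following property. Let $P\subset\mathbb R^d$ be a polytope of volume $1$ with $m$ facets, let $\eta\ge2$, and let $\zeta$ be one of $V(\Pi_\eta),f_0(\Pi_\eta),\dots,f_{d-1}(\Pi_\eta)$. Then*
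$$\sup_{t\in\mathbb R}\left|\mathbb P\left(\frac{\zeta-\mathbb E\zeta}{\sqrt{\operatorname{Var}\zeta}}\le t\right)-\Phi(t)\right|\le m^C(\ln\eta)^{-(d-1)/2}.$$

**Remark.** The number of flags of $P$ is at least $m$. So Theorem 1.1 contains Theorem 1.1 of [2], together with the rate and the polynomial dependence on the number of flags stated there. We have not optimized the exponent $C$. For $d\ge3$, the removal of the $o(1)$ appears to be new.

The order of the variance, known from [3], is obtained along the way.

**Theorem 1.2.** *There are $C$ and $\eta_0$, depending only on $d$, such that for $P$ as above and $\eta\ge\eta_0$, each of $\eta^2\operatorname{Var}V(\Pi_\eta)$ and $\operatorname{Var}f_\ell(\Pi_\eta)$, $0\le\ell\le d-1$, lies between $m^{-C}\ln^{d-1}\eta$ and $m^C\ln^{d-1}\eta$.*

Two observations make the proof short. First, every interior point of $P$ has an affine chart in which $P$ lies between a fixed cube and the positive orthant. Second, two points added to the process can interact only if their *midpoint* is not interior to $\Pi_\eta$. Together they reduce the study of the boundary to a change of variables in an orthant. No covering or conditioning is needed, and all functionals are handled at once.

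Besides the general inequality of [9], we quote only the Mecke and Fock space formulas and Brunn's theorem. Section 2 introduces the charts, and Section 3 outlines the argument.

## 2. Notation and background

After a dilation, we assume from now on that **$V(P)=\eta\ge2$ and that $X$ is a Poisson process of intensity $1$ on $P$**. The standardized variables are unchanged. Put
$$\Pi=[X],\qquad \Lambda=\ln^{d-1}\eta,$$
where $[Y]$ is the convex hull of $Y$. For a finite set $Y$, let $\zeta(Y)$ be $V([Y])$ or $f_\ell([Y])$, and write $\zeta=\zeta(X)$. A polytope counts as a face of itself. We abbreviate $Y\cup\{x\}$ to $Y+x$.

The letters $c,C$ denote positive constants that depend only on $d$ and may change from line to line. We write $f\ll g$, or $g\gg f$, if $f\le m^Cg$. Since $m\ge3$, this notation absorbs all factors depending only on $d$. Integrals with no stated domain are over $P$.

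Write $P=\{g_1\ge0,\dots,g_m\ge0\}$ with one affine function $g_i$ for each facet. Call a $d$-element set $I\subset\{1,\dots,m\}$ a *basis* if $\Delta_I=|\det(\nabla g_i)_{i\in I}|$ is nonzero. For $x\in\operatorname{int}P$ define
$$w_I(x)=\frac1{\Delta_I}\prod_{i\in I}g_i(x),\qquad w(x)=\min_{I\text{ a basis}}w_I(x).$$
The function $w$ replaces the volume of the minimal cap used in [1, 2]. Let $\mathbf 1=(1,\dots,1)$ and $Q=\mathbf 1+[-1/d,1/d]^d$.

**Lemma 2.1.** *Let $x\in\operatorname{int}P$ and $w_I(x)=w(x)$. The affine bijection $A_x(z)=(g_i(z)/g_i(x))_{i\in I}$ sends $x$ to $\mathbf 1$, divides volumes by $w(x)$, and satisfies*
$$Q\subset A_xP\subset\mathbb R^d_+ .$$

*Proof.* Only the first inclusion needs an argument, and we use Auerbach's maximal determinant trick. Put $v_j=\nabla g_j/g_j(x)$. The number $|\det(v_i)_{i\in I}|=1/w(x)$ is maximal among all choices of $d$ of the $v_j$. By Cramer's rule, every $v_j$ is a combination of the $v_i$, $i\in I$, with coefficients in $[-1,1]$.

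If $A_xz\in Q$, then $|v_i\cdot(z-x)|\le1/d$ for $i\in I$. Hence $g_j(z)/g_j(x)=1+v_j\cdot(z-x)\ge0$ for all $j$, that is, $z\in P$. ∎

We call $A_x$ a *chart* at $x$. The cube $Q$ plays the part of a Macbeath region, and it gives a version of a classical estimate from [1].

**Lemma 2.2.** *For $x\in\operatorname{int}P$ we have $\mathbb P(x\notin\operatorname{int}\Pi)\le2^d\exp(-d^{-d}w(x))$.*

*Proof.* Cut $Q$ into $2^d$ open cubes meeting at $\mathbf 1$. The preimage of each has volume $d^{-d}w(x)$. If $x\notin\operatorname{int}\Pi$, some open half-space with $x$ on its boundary misses $X$. This half-space contains one of the preimages. ∎

The *difference operators* are
$$D_x\xi(Y)=\xi(Y+x)-\xi(Y),\qquad D^n_{x_1,\dots,x_n}\xi=D_{x_1}\cdots D_{x_n}\xi .$$
They are symmetric in the $x_i$, and they are evaluated at $X$ unless stated otherwise. All functionals we meet are bounded by a polynomial in $|Y|$, so all their moments are finite.

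We use two standard identities [10, Theorems 4.4 and 18.6]. The *Mecke formula* says that, for measurable $\varphi\ge0$,
$$\mathbb E\sum_{\substack{y_1,\dots,y_k\in X\\ \text{distinct}}}\varphi(y_1,\dots,y_k,X)=\int_{P^k}\mathbb E\,\varphi(y_1,\dots,y_k,X+y_1+\dots+y_k)\,dy .$$
The *Fock space formula* says that, for square integrable $\xi$,
$$\mathbb E\xi^2=(\mathbb E\xi)^2+\sum_{n\ge1}\frac1{n!}\int_{P^n}(\mathbb ED^n_{x_1,\dots,x_n}\xi)^2\,dx .$$

## 3. Plan of proof

*Step 1.* Normal approximation is reduced to bounds on
$$a(x)=\|D_x\zeta\|_4,\qquad b(x,y)=\|D^2_{x,y}\zeta\|_4,$$
where $\|\cdot\|_k$ is the norm of $L^k(\mathbb P)$. Put $\sigma^2=\operatorname{Var}\zeta$, which is positive since $\zeta$ is not constant. Let $\hat\zeta=(\zeta-\mathbb E\zeta)/\sigma$ and $\kappa=\|\hat\zeta\|_4\ge1$.

**Theorem 3.1** (Last, Peccati and Schulte). *With an absolute constant $C_0$,*
$$\sup_t|\mathbb P(\hat\zeta\le t)-\Phi(t)|\le C_0\left(\frac{\sqrt\Gamma}{\sigma^2}+\frac{\kappa}{\sigma^3}\int a(x)^3dx\right),$$
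*where*
$$\begin{aligned}\Gamma={}&\int\Big(\int a(x)b(x,y)\,dx\Big)^2dy+\int\Big(\int b(x,y)^2dx\Big)^2dy\\&+\int a(x)^4dx+\iint\big(a(x)^2b(x,y)^2+b(x,y)^4\big)\,dx\,dy .\end{aligned}$$

This is Theorem 1.2 of [9] after an application of Hölder's inequality. It holds for every square integrable Poisson functional with $\int\mathbb E(D_x\zeta)^2dx<\infty$. Up to absolute factors, the four summands of $\Gamma/\sigma^4$ bound the terms $\gamma_1^2,\gamma_2^2,\gamma_5^2,\gamma_6^2$ of [9], and $\kappa\sigma^{-3}\int a^3$ bounds $\gamma_3+\gamma_4$.

*Step 2.* In Section 4 we estimate integrals of functions of $w(x)$ and of $w(\frac{x+y}2)$.

*Step 3.* In Section 5 we use these estimates and the midpoint observation to control $a$ and $b$.

*Step 4.* The same bounds, with one explicit configuration of $d$ points, give the variance in Section 6. The link is the next lemma. Its first inequality is the Poincaré inequality, and its second is a variant of the reverse Poincaré inequality of Schulte and Trapp [13].

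**Lemma 3.2.** *For a functional $\xi$, let $J_1=\int\mathbb E(D_x\xi)^2dx$ and $J_2=\iint\mathbb E(D^2_{x,y}\xi)^2dx\,dy$. Then*
$$\operatorname{Var}\xi\le J_1,\qquad J_1^2\le(J_1+J_2)\operatorname{Var}\xi .$$

*Proof.* Let $\alpha_n\ge0$ be the $n$th summand in the Fock space formula for $\xi$. Applying that formula to $\xi$, $D_x\xi$ and $D^2_{x,y}\xi$ gives
$$\operatorname{Var}\xi=\sum_{n\ge1}\alpha_n,\qquad J_1=\sum_{n\ge1} n\alpha_n,\qquad J_2=\sum_{n\ge1} n(n-1)\alpha_n .$$
The first inequality is now clear, and the second is the Cauchy–Schwarz inequality. ∎

*Step 5.* In Section 7 we insert the estimates into Theorem 3.1.

## 4. On the boundary structure of the polytope

The two lemmas of this section are proved in Section 8. Write $\ln_+=\max(\ln,0)$.

**Lemma 4.1.** *For measurable $\psi\ge0$ and $x\in\operatorname{int}P$,*
$$\int\psi(w(z))\,dz\le m^d\int_0^\infty\psi(t)\ln_+^{d-1}\Big(\frac{d^{d+1}\eta}t\Big)dt,\tag{4.1}$$
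$$\int\psi\Big(w\Big(\frac{x+y}2\Big)\Big)dy\le(2m)^d\int_0^\infty\psi(t)\ln_+^{d-1}\Big(\frac{2^dt}{w(x)}\Big)dt.\tag{4.2}$$

Put $L(x)=1+|\ln w(x)|$. Call a nonnegative function $\varphi$ on $\operatorname{int}P$ *tame* if
$$\varphi(x)\ll L(x)^Ce^{-cw(x)}.$$
Sums and products of tame functions are tame, and so is the product of a tame function with $L^C$.

**Claim 4.2.** (i) *A tame function has integral $\ll\Lambda$.*

(ii) *For every $c=c(d)>0$, the function $x\mapsto\int\exp(-cw(\frac{x+y}2))\,dy$ is tame.*

*Proof.* Part (i) follows from (4.1) and
$$\ln_+(d^{d+1}\eta/t)\le C(1+|\ln t|)\ln\eta .\tag{4.3}$$
For (ii), take $\psi(t)=e^{-ct}$ in (4.2). The integrand on the right vanishes unless $t>2^{-d}w(x)$. In that range it is at most
$$e^{-c2^{-d-1}w(x)}\,(dL(x))^{d-1}\cdot e^{-ct/2}(1+|\ln t|)^{d-1}.$$
Integrate over $t$. ∎

For the variance we need an estimate in the other direction.

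**Lemma 4.3.** *There are $\eta_0\ge e$ and $C$, depending only on $d$, such that $V(\{m^{-C}\le w\le1\})\gg\Lambda$ for $\eta\ge\eta_0$.*

## 5. Adding one or two points

For $x\in P$ and a finite set $Y\subset P$, define
$$S(x,Y)=\Big\{y\in P:\frac{x+y}2\notin\operatorname{int}[Y]\Big\}.$$
This set shrinks as $Y$ grows. It contains every point visible from $x$ past $[Y]$, and it replaces the visibility regions of [16, 2, 15]. Put
$$R(x,Y)=V(S(x,Y))+(|Y\cap S(x,Y)|+2)^d .$$

**Lemma 5.1.** *Let $x,y\in P\setminus Y$ be distinct, and suppose that any $d+1$ or fewer points of $Y+x+y$ are affinely independent. With $S=S(x,Y)$ and $R=R(x,Y)$,*
$$|D_x\zeta(Y)|\le R\,\mathbb 1(x\in S),\qquad|D^2_{x,y}\zeta(Y)|\le2R\,\mathbb 1(y\in S).$$

*Proof.* For a set $G$ of at most $d$ points, let $H(G,Y)$ be the convex set of affine functions that vanish on $G$ and are positive on $Y\setminus G$. Let $\chi(G,Y)$ be $1$ if $H(G,Y)\neq\varnothing$ and $0$ otherwise.

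A point $z\notin Y$ lies outside $[Y]$ exactly when $\chi(\{z\},Y)=1$. The $\ell$-faces of $[Y]$ correspond to the sets $G\subset Y$ with $|G|=\ell+1$ and $\chi(G,Y)=1$. So, writing $\chi'(G,Y)=\chi(G,Y)-\chi(G,Y+x)\in\{0,1\}$, we have
$$\begin{aligned}D_xV([Y])&=\int\chi'(\{z\},Y)\,dz,\\ D_xf_\ell([Y])&=\sum_{G\subset Y,\,|G|=\ell}\chi(G+x,Y)-\sum_{G\subset Y,\,|G|=\ell+1}\chi'(G,Y).\end{aligned}\tag{5.1}$$
In the integral we ignore the finitely many $z\in Y+x+y$.

The basic fact is that
$$h(x)+h(z)>0\qquad\text{for }h\in H(G,Y)\text{ and }z\in P\setminus S.\tag{5.2}$$
Indeed, $\frac{x+z}2\in\operatorname{int}[Y]$, so $|Y|>d\ge|G|$. Thus $h$ is nonnegative on $[Y]$ and not identically zero, and hence positive on $\operatorname{int}[Y]$.

*First differences.* Suppose that the term of (5.1) belonging to $G$ is nonzero, where $G=\{z\}$ in the integral. Then some $h\in H(G,Y)$ has $h(x)\le0$, and (5.2) gives
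$$G+x\subset S.\tag{5.3}$$
So $D_x\zeta(Y)=0$ if $x\notin S$. Moreover, with $N=|Y\cap S|$,
$$|D_xV([Y])|\le V(S),\qquad|D_xf_\ell([Y])|\le\binom N\ell+\binom N{\ell+1}\le(N+1)^d .$$

*Second differences.* Since $S(x,Y+y)\subset S$, the last bounds applied to $Y+y$ give $|D_x\zeta(Y+y)|\le R$. Hence $|D^2_{x,y}\zeta(Y)|\le2R$.

It remains to show that, when $y\notin S$, replacing $Y$ by $Y+y$ does not change (5.1). There are three kinds of terms.

- The new terms, those with $y\in G$, vanish by (5.3) applied to $Y+y$.
- The terms $\chi(G+x,Y)$ do not change. Every $h\in H(G+x,Y)$ has $h(x)=0$, and so $h(y)>0$ by (5.2).
- The terms $\chi'(G,Y)$ do not change. By (5.2), $H(G,Y)$ is the union of its relatively open subsets $H(G,Y+x)$ and $H(G,Y+y)$, whose intersection is $H(G,Y+x+y)$. Since $H(G,Y)$ is connected, the two subsets meet if both are nonempty. Therefore
$$\chi(G,Y)+\chi(G,Y+x+y)=\chi(G,Y+x)+\chi(G,Y+y),$$
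which says that $\chi'(G,Y)=\chi'(G,Y+y)$. ∎

All the upper bounds we need are collected in the function
$$\beta(x)=a(x)+\sum_{q=1}^4\int b(x,y)^q\,dy .$$

**Lemma 5.2.** *The function $\beta$ is tame. Consequently,*
$$M:=\int(\beta+\beta^4)\ll\Lambda .$$

*Proof.* Fix $x\in\operatorname{int}P$. Let $S=S(x,X)$, $N=|X\cap S|$ and $p(x,y)=\mathbb P(y\in S)$. Lemma 2.2 at the midpoint gives
$$p(x,y)\le2^d\exp\Big(-d^{-d}w\Big(\frac{x+y}2\Big)\Big).$$
By Claim 4.2(ii), for each $\theta=\theta(d)>0$,
$$p(x,x)^\theta\quad\text{and}\quad\int p(x,y)^\theta dy\quad\text{are tame functions of }x.\tag{5.4}$$

Let $k=8d$. By Minkowski's integral inequality,
$$\|V(S)\|_k\le\int p(x,y)^{1/k}dy\ll L(x)^C .$$
Since $S(x,X+y_1+\dots+y_k)\subset S$, the Mecke formula gives
$$\mathbb E\,N(N-1)\cdots(N-k+1)\le\int_{P^k}\mathbb P(y_1,\dots,y_k\in S)\,dy=\mathbb EV(S)^k .$$
As $(N+2)^k\ll1+N(N-1)\cdots(N-k+1)$, we obtain $\|R(x,X)\|_8\ll L(x)^C$.

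For fixed $x\ne y$, the hypotheses of Lemma 5.1 hold almost surely with $Y=X$. The Cauchy–Schwarz inequality now yields
$$a(x)\ll L(x)^Cp(x,x)^{1/8},\qquad b(x,y)\ll L(x)^Cp(x,y)^{1/8}.$$
So $\beta$ is tame by (5.4), and Claim 4.2(i) bounds $M$. ∎

We shall use that $\int\beta^k\le M$ for $1\le k\le4$.

## 6. The variance

We show that $x$ has a fair chance of being stacked on a facet of $\Pi$. Local configurations of this kind were used in [12, 3]. In a chart, one configuration serves for all $x$ and all $P$.

**Lemma 6.1.** *If $x\in\operatorname{int}P$ and $w(x)\le1$, then $\mathbb E(D_x\zeta)^2\gg w(x)^{d+2}$.*

*Proof.* Write $w=w(x)$ and pass to a chart at $x$. Then $x=\mathbf 1$, $Q\subset P\subset\mathbb R^d_+$, and $X$ has intensity $w$. With $e_1,\dots,e_d$ the standard basis, put
$$q_j=\mathbf 1+\frac1d\Big(e_j-\frac1{d+1}\mathbf 1\Big)\in\operatorname{int}Q,\qquad j=1,\dots,d.$$
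For $y_j$ close to $q_j$, let $\lambda_0,\lambda_1,\dots,\lambda_d$ be the barycentric coordinates with respect to $x,y_1,\dots,y_d$. When $y_j=q_j$ for all $j$, they are given by
$$\lambda_j(z)=d\,(z_j+z_1+\dots+z_d)-d(d+1),\qquad j\ge1 .$$

By continuity, there are disjoint balls $B_j\subset Q$ centered at the $q_j$, depending only on $d$, such that the following holds whenever $y_j\in B_j$ for all $j$. The simplex $[x,y_1,\dots,y_d]$ has volume at least $c$, and each $\lambda_j$ with $j\ge1$ has all linear coefficients at least $1$ and constant term at least $-2d^2$. Put
$$T=\{z\in\mathbb R_+^d:z_1+\dots+z_d\le3d^2\}\supset Q .$$
Since $\lambda_0=1-\sum_{j\ge1}\lambda_j$, it follows that
$$\lambda_1,\dots,\lambda_d>1\quad\text{and}\quad\lambda_0<0\qquad\text{on }P\setminus T.\tag{6.1}$$

Let $E$ be the event that $X\cap T$ consists of exactly $d$ points $y_j\in B_j$, $j=1,\dots,d$. Then
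$$\mathbb P(E)=e^{-wV(T\cap P)}\prod_{j=1}^d wV(B_j)\gg w^d .$$
It suffices to show that $D_x\zeta\gg w$ on $E$.

On $E$ we have $\Pi\subset\{\lambda_0\le0\}$. So adding $x$ adds at least the volume of $[x,y_1,\dots,y_d]$, which is at least $cw$ in the original coordinates.

Now consider $f_\ell$. For each $\ell$-element set $J\subset\{1,\dots,d\}$, the function $\sum_{j\in\{1,\dots,d\}\setminus J}\lambda_j$ shows that $x$ and the $y_j$, $j\in J$, span a face of $[X+x]$. This gives $\binom d\ell$ new $\ell$-faces.

Next, let $G\ne\{y_1,\dots,y_d\}$ be the vertex set of an $\ell$-face of $\Pi$. We check that this face survives. If $G\subset\{y_1,\dots,y_d\}$, then $[G]$ is a face of the face $[G+x]$ found in the same way. Otherwise $G$ contains a point $z\notin T$, and for $h\in H(G,X)$ we have
$$0=h(z)=\lambda_0(z)h(x)+\sum_{j\ge1}\lambda_j(z)h(y_j).$$
Some $y_j$ is not in $G$, so the last sum is positive by (6.1). Hence $h(x)>0$, and $[G]$ is a face of $[X+x]$.

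Thus $D_xf_\ell\ge\binom d\ell-\mathbb 1(\ell=d-1)\ge1\ge w$ on $E$. ∎

*Proof of Theorem 1.2.* Apply Lemma 3.2 to $\zeta$. We have $J_1\le\int\beta^2\le M$ and $J_2\le\int\beta\le M$. For $\eta\ge\eta_0$, Lemmas 6.1 and 4.3 give $J_1\gg\Lambda$. Therefore, by Lemma 5.2,
$$\Lambda\ll\frac{J_1^2}{2M}\le\sigma^2\le M\ll\Lambda.\tag{6.2}$$
Undoing the dilation divides the variance of the volume by $\eta^2$. ∎

## 7. The central limit theorem

*Proof of Theorem 1.1.* For $2\le\eta<\eta_0$ the assertion holds once $C$ is large, because its left-hand side is at most $1$. Let $\eta\ge\eta_0$.

Recall that $b$ is symmetric. By the Cauchy–Schwarz inequality, the first summand of $\Gamma$ is at most
$$\iint\beta(y)\beta(x)^2b(x,y)\,dx\,dy\le\iint\big(\beta(x)^3+\beta(y)^3\big)b(x,y)\,dx\,dy\le2\int\beta^4 .$$
The other three are at most $\int\beta^2$, $\int\beta^4$ and $\int(\beta^3+\beta)$. So $\Gamma\le6M$. Also $\int a^3\le M$.

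We bound $\kappa$ as in [9]. Apply the Poincaré inequality to $\hat\zeta^2$, using $D_x(\hat\zeta^2)=2\hat\zeta D_x\hat\zeta+(D_x\hat\zeta)^2$. This gives
$$\kappa^4-1=\operatorname{Var}\hat\zeta^2\le\frac{8\kappa^2}{\sigma^2}\int a^2+\frac2{\sigma^4}\int a^4\le\frac{8\kappa^2M}{\sigma^2}+\frac{2M}{\sigma^4}.$$
By (6.2) and $\Lambda\ge1$ we get $\kappa^4\ll\kappa^2$, so $\kappa\ll1$. Theorem 3.1 and (6.2) now give
$$\sup_t|\mathbb P(\hat\zeta\le t)-\Phi(t)|\ll\frac{\sqrt M}{\sigma^2}+\frac M{\sigma^3}\ll\Lambda^{-1/2}.\qquad∎$$

**Remark.** The usual lattice argument shows that this order is optimal for $\zeta=f_\ell(\Pi)$. The distribution function of $\hat\zeta$ is constant on a half-open interval of length $1/\sigma$ containing $0$. So its distance from $\Phi$ is at least $c\min(1,1/\sigma)\gg\Lambda^{-1/2}$ for $\eta\ge\eta_0$.

## 8. Proofs of the auxiliary lemmas

*Proof of Lemma 4.1.* There are at most $m^d$ bases. It suffices to bound the contribution of $P_I=\{z\in\operatorname{int}P:w(z)=w_I(z)\}$ for one of them, say $I=\{1,\dots,d\}$. We use logarithmic coordinates, as is customary at the corner of an orthant (see, for instance, [5]):
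$$s_i=\ln g_i(z)\quad(i<d),\qquad t=w_I(z).$$
This substitution is injective, and $dz=ds_1\cdots ds_{d-1}\,dt$. So we only need to confine each $s_i$, for given $t$, to an interval of the appropriate length.

For (4.1), let $g_i^*=\max_Pg_i$, and let $z\in P_I$ with $w(z)=t$. The body $A_zP$ has volume $\eta/t$. It contains a point with $i$th coordinate $r=g_i^*/g_i(z)\ge1$. It also contains the facet of $Q$ on which the $i$th coordinate is $1-1/d$. The pyramid they span has height $r-1+1/d\ge r/d$, so
$$\frac\eta t\ge\frac1d\Big(\frac2d\Big)^{d-1}\frac rd\ge\frac r{d^{d+1}} .$$
Thus $0\le\ln g_i^*-s_i\le\ln(d^{d+1}\eta/t)$, which proves (4.1).

For (4.2), substitute $z=\frac{x+y}2$, so that $dy=2^ddz$. Since $g_i(y)\ge0$, the $d$ numbers $2g_i(z)/g_i(x)$, $i\in I$, are at least $1$. Their product is $2^dt/w_I(x)\le2^dt/w(x)$. So each of them lies in $[1,2^dt/w(x)]$. This confines $s_i$ to an interval of length $\ln_+(2^dt/w(x))$ and proves (4.2). ∎

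For a convex body $K$ and $x\in K$, let $u_K(x)=V(K\cap(2x-K))$. The following claim and its proof by induction are due to Bárány and Larman [1]. We include the argument for completeness.

**Claim 8.1.** *For each $d\ge1$ there is $c_d>0$ such that, for every convex body $K\subset\mathbb R^d$ and $0<t\le c_dV(K)$,*
$$V(\{u_K\le t\})\ge c_d\,t\ln^{d-1}(V(K)/t).$$

*Proof.* For $d=1$ and $t\le V(K)$, the left-hand side equals $t$. Let $d\ge2$. By an affine map, we may assume that $V(K)=1$ and that $x_d$ ranges over $[0,1]$ on $K$. Let $K_r=K\cap\{x_d=r\}$. Some section has $(d-1)$-volume at least $1$, so convexity gives $V_{d-1}(K_r)\ge r^{d-1}$ for $r\le1/2$.

For $x\in K_r$, the body $K\cap(2x-K)$ is symmetric about $x$ and lies in the slab $0\le x_d\le2r$. By Brunn's theorem, its largest horizontal section is the central one. Hence $u_K(x)\le2r\,u_{K_r}(x)$.

If $t^{1/(2d)}\le r\le1/2$, then $\tau=t/(2r)$ satisfies $V_{d-1}(K_r)/\tau\ge t^{-1/2}$. For $t$ small in terms of $d$, the induction hypothesis therefore applies to $K_r$ and $\tau$. It gives
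$$V(\{u_K\le t\})\ge c_{d-1}\int_{t^{1/(2d)}}^{1/2}\frac t{2r}\Big(\frac12\ln\frac1t\Big)^{d-2}dr\ge c_d\,t\ln^{d-1}\frac1t .\qquad∎$$

*Proof of Lemma 4.3.* The set $A_x^{-1}Q$ lies in $P$ and is symmetric about $x$, so $u_P(x)\ge(2/d)^dw(x)$. Claim 8.1 with $t=(2/d)^d$ gives $V(\{w\le1\})\ge c\Lambda$ for $\eta\ge\eta_0$.

On the other hand, for $0<\delta<1$, (4.1) and (4.3) give
$$V(\{w<\delta\})\le Cm^d\Lambda\int_0^\delta(1+|\ln t|)^{d-1}dt\le Cm^d\Lambda\sqrt\delta .$$
Take $\delta=m^{-C'}$, with $C'=C'(d)$ so large that this is at most $c\Lambda/2$, and subtract. ∎
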